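# Untuned TeV-Scale Leptogenesis from the Asymmetric Texture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $SU(5)\times\mathcal T_{13}$ "asymmetric texture" accounts for the baryon asymmetry with all four right-handed neutrinos at or below 20 TeV, far from resonance and with no tuned mass difference. Earlier solutions needed either masses of $10^{11}$–$10^{12}$ GeV or two independent masses matched to within a decay width. The family symmetry imposes $M_3-M_2=M_1$. A percent-level hierarchy in one familon vacuum therefore gives a heavy pair split by the mass of a GeV-scale singlet, and the same limit shields one lepton flavor from washout. We compute the asymmetry from oscillations of this pair and bound its washout analytically. Either sign of the Dirac phase can be realized, depending on which vacuum component dominates.

## 1. Introduction

The asymmetric texture [1] obtains the lepton mixing angles from tribimaximal (TBM) seesaw mixing, a single phase $\delta=\pm78^\circ$, and charged-lepton rotations tied to the quark sector. Its $SU(5)\times\mathcal T_{13}$ realization [2] has four right-handed neutrinos. Once the light masses are fitted, only four mass parameters $b_1,b_2,b_3,m$ remain free.

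Two ways of generating $\eta_B=6.12\times10^{-10}$ in this model are known. Rahat [3] found that non-resonant decays succeed for masses of $10^{11}$–$10^{12}$ GeV, and related the sign of $\eta_B$ to that of $\delta$. Fong, Rahat and Saad [4] reached the GeV–TeV range with a resonance between the fourth neutrino and a member of the family triplet. These two masses are independent, and at 1 TeV their resonance condition matches them to about one part in $10^{14}$. Both analyses take two of the $b_i$ equal.

We show that neither the high scale nor the resonance is needed. The observed asymmetry is reached for

$$(b_1,b_2,b_3,m)=(2\times10^4,\ 300,\ 100,\ 5)\ \text{GeV},\qquad \delta=-78^\circ,\tag{1}$$

and also for $b_1\leftrightarrow b_3$ with $\delta=+78^\circ$. This lowers the non-resonant scale by more than six orders of magnitude. The smallest splitting is $6\times10^7$ times the decay width, and no parameter has to be adjusted finely.

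The source of the asymmetry is the oscillation mechanism of Refs. [5,6]. Garbrecht [7] showed that it can work above the electroweak scale if one flavor is weakly washed out (see also [8]). His 5 TeV example uses freely chosen Yukawa couplings, sizable cancellations in the seesaw formula, and a lightest neutrino mass of 2.5 meV. A degenerate pair accompanied by a light singlet is familiar from Ref. [9]. What is new here is that the texture itself supplies both the degeneracy and the protected flavor, although its lightest neutrino weighs 27.6 meV. We also give analytic inequalities for production and washout, so no numerical integration is used.

Section 2 derives the spectrum and couplings, and section 3 states the kinetic equations and approximations. Sections 4 and 5 compute the initial and final asymmetries. Section 6 treats the sign, and section 7 concludes. The inequalities are proved in the appendices.

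## 2. Lepton sector with unequal familon VEVs

### 2.1 A sum rule for the Majorana masses

The Dirac Yukawa and Majorana matrices of the model are [2,3]

$$Y^{(0)}=\sqrt{\frac{b_1b_2b_3}{\Lambda}}\begin{pmatrix}0&b_3^{-1}&0&2\beta\\ b_1^{-1}&0&0&-\beta\\0&0&-e^{i\delta}b_2^{-1}&e^{i\delta}\beta\end{pmatrix},\qquad \mathcal M=\begin{pmatrix}0&b_2&b_3&0\\b_2&0&b_1&0\\b_3&b_1&0&0\\0&0&0&m\end{pmatrix}.\tag{2}$$

Here $\Lambda=v^2/m_\nu$, $\beta^2=mm_v'/(b_1b_2b_3m_\nu)$, $v=174$ GeV, $m_\nu=57.8$ meV and $m_v'=5.03$ meV. The light masses and mixing do not depend on $b_i$ or $m$.

The phases of these four parameters are unphysical. To remove them, multiply the triplet fields by the phases of $(b_1,b_3,b_2)$ and by a common $e^{-i\arg(b_1b_2b_3)/2}$, and multiply the fourth field by $e^{-i\arg(m)/2}$. We next exchange the first two fields and reverse the sign of the third. The triplet blocks become

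$$\text{diag}(y_1,y_2,y_3e^{i\delta}),\qquad \begin{pmatrix}0&b_2&-b_1\\b_2&0&-b_3\\-b_1&-b_3&0\end{pmatrix},\tag{3}$$

with $(y_1,y_2,y_3)=\sqrt{b_1b_2b_3/\Lambda}\,(b_3^{-1},b_1^{-1},b_2^{-1})$.

The mass matrix has zero trace and determinant $2b_1b_2b_3>0$. It thus has one positive eigenvalue $M_3$ and two negative ones, $-M_1$ and $-M_2$. Ordering $M_1\le M_2$, we have for every vacuum

$$M_3-M_2=M_1,\qquad M_1M_2M_3=2b_1b_2b_3 .\tag{4}$$

If one $b_i$ dominates, $M\equiv(M_2+M_3)/2$ is close to it and $M_1\simeq2b_1b_2b_3/M^2$. The relative splitting of the heavy pair is then quadratic in the VEV hierarchy. At the point (1), $M=20$ TeV, $M_1=3$ GeV and $M_4=m=5$ GeV.

### 2.2 Couplings in the weak basis

We diagonalize the charged-lepton texture with $A=0.81$, $\lambda=0.225$, $\rho=0.135$ and $\eta=0.35$ [4]. The left rotation, with columns $\alpha=e,\mu,\tau$, is

$$U\equiv\mathcal U^{(-1)}=\begin{pmatrix}0.9813&0.0628&0.1818\\-0.0709&0.9967&0.0383\\-0.1788&-0.0505&0.9826\end{pmatrix}.\tag{5}$$

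It reproduces the numerical Yukawa couplings in Appendix B of Ref. [3]. We consider two cases.

- **Case 1:** $b_1\gg b_2,b_3$, with $j=1$ and $q=b_2/b_3$.
- **Case 2:** $b_3\gg b_1,b_2$, with $j=2$ and $q=b_2/b_1$.

In both, the heavy pair is built from fields $j$ and $3$, with $y_jy_3=M/\Lambda$ and $y_j/y_3=q$. Call the heavier state $N_+$ and the lighter one $N_-$.

We measure Yukawa couplings in units of $\sqrt{Mm_*}/v$, where $m_*=1.07$ meV. With $K_0=m_\nu/m_*=54$,

$$Y_{\alpha\pm}=\sqrt{\frac{K_0}{2}}\left(\sqrt q\,U_{j\alpha}\mp\frac{e^{i\delta}}{\sqrt q}\,U_{3\alpha}\right).\tag{6}$$

We have omitted a factor $i$ in $Y_{\alpha-}$ that makes the mass positive. It matters only for the decay asymmetries.

Define $v_\alpha=U_{j\alpha}U_{3\alpha}$. Then

$$K_{\alpha\pm}\equiv|Y_{\alpha\pm}|^2=\tfrac12K_\alpha\mp K_0v_\alpha\cos\delta,\qquad K_\alpha=K_0\left(qU_{j\alpha}^2+U_{3\alpha}^2/q\right).\tag{7}$$

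The matrix $Y^\dagger Y$ is real. Its diagonal entries are $K_N=K_0(q+1/q)/2$ and its off-diagonal entry is $D=K_0(q-1/q)/2$. From now on $q=3$, so $K_N=90$ and $D=72$.

| | $v_e$ | $v_\mu$ | $v_\tau$ | $K_e$ | $K_\mu$ | $K_\tau$ |
|---|---|---|---|---|---|---|
| Case 1 | −0.1755 | −0.00317 | 0.1787 | 156.6 | **0.685** | 22.7 |
| Case 2 | 0.01268 | −0.05035 | 0.03767 | **1.390** | 161.0 | 17.62 |

Because $U$ is close to the identity, one flavor $p$ nearly decouples from the pair: $p=\mu$ in Case 1 and $p=e$ in Case 2. We call it the *protected* flavor.

The light state $N_1$ couples along $(-1,1,e^{i\delta})$ in Case 1 and along $(1,-1,e^{i\delta})$ in Case 2. The state $N_4$ couples along $(2,-1,e^{i\delta})$. Their decay parameters are $K_1=3K_0/2=81$ and $K_4=6m_v'/m_*=28.2$.

These two states must not become non-relativistic before the sphalerons freeze out at $T_{sph}=131.7$ GeV. If all four singlets did, the seesaw formula would give each flavor a total decay parameter of at least $|(m_\nu)_{\alpha\alpha}|/m_*\gtrsim10$. No flavor would then be protected.

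## 3. Thermal leptogenesis with oscillating Majorana neutrinos

Let $z=M/T$, let a prime denote $d/dz$, and write the Hubble rate as $T^2/M_0$ with $M_0=8\pi v^2/m_*=7.11\times10^{17}$ GeV. The equilibrium abundance and the decay factor are [10]

$$n=\tfrac12z^2\mathcal K_2(z),\qquad d=z\,\mathcal K_1(z)/\mathcal K_2(z).$$

The usual washout function is $\omega=nd/2$. Its integral $\Omega(z)=\int_0^z\omega$ tends to $3\pi/8$.

Relativistic singlets also scatter, conserving lepton number, at the rate $\gamma T$ times the squared Yukawa coupling. In our units this is $g=8\pi\gamma$. Equation (2.26) of Ref. [11] gives $0.008\le\gamma\le0.012$ between $10^4$ and $10^8$ GeV.

We therefore take $g$ to be a constant in $[0.201,0.302]$ during production. At later times we assume only that $0\le g\le\bar g=0.302$ and that $g/d$ decreases.

The two helicity density matrices $\varrho,\bar\varrho$ of the pair and the lepton asymmetries $L=\text{diag}(L_\alpha)$ obey linearized kinetic equations of the standard form [6,8,11]:

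$$\varrho'=-i[H,\varrho]-\tfrac12\{g_cY^\dagger Y+g_vY^TY^*,\delta\varrho\}+\tfrac n4\left(g_cY^\dagger LY-g_vY^TLY^*\right),\tag{8}$$

$$L_\alpha'=\left[g_c\left(Y\delta\varrho Y^\dagger-Y^*\delta\bar\varrho Y^T\right)+g_v\left(Y\delta\bar\varrho Y^\dagger-Y^*\delta\varrho Y^T\right)\right]_{\alpha\alpha}-\tfrac n2(g+d)K_\alpha L_\alpha .\tag{9}$$

Here $\delta\varrho=\varrho-n/2$, $g_c=g+d/2$ and $g_v=d/2$. The equation for $\bar\varrho$ follows from $Y\to Y^*$ and $L\to-L$. For $z\ll1$,

$$H=\frac{M_0z^2}{4M^3}\,\text{diag}(M_3^2,M_2^2)+\frac\pi2\,Y^\dagger Y .$$

We start from vanishing singlet abundances. With $\Delta_\alpha=-L_\alpha$, the baryon asymmetry before any late entropy release is $\eta_B=0.96\times10^{-2}\sum_\alpha\Delta_\alpha$ [10].

Our derivation makes three approximations.

1. We use momentum-averaged rates and Maxwell–Boltzmann statistics, and we neglect spectator processes, as in the Boltzmann equations of Refs. [3,4].
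2. We treat production and washout as successive stages, and drop the rapidly oscillating off-diagonal densities in the second. This is the standard treatment of the oscillatory regime [6,7,12]. Its small parameter is $\epsilon_1<0.03$, defined below.
3. We work to leading order in the VEV hierarchy. At the point (1), this changes the couplings (6) by less than one percent.

## 4. From the TBM phase to the flavor asymmetries

The sum rule gives $M_3^2-M_2^2=2MM_1$. The oscillation phase is therefore $x^3$, where

$$x=z/z_o,\qquad z_o^3=\frac{6M^2}{M_1M_0}.\tag{10}$$

At the point (1), $z_o=1.04\times10^{-3}$. Production takes place near $T=2\times10^7$ GeV, where $n=1$ and $d$ is negligible.

Since $Y^\dagger Y$ is real, $\bar\varrho=\varrho$ at this stage. Write $2\varrho-1$ with diagonal entries $R_0\pm R_3$ and $(+-)$ entry $w$. Using a dot for $d/dx$, Eq. (8) becomes

$$\dot R_0=-\epsilon_1R_0-\epsilon_2\,\text{Re}\,w,\qquad \dot R_3=-\epsilon_1R_3-\epsilon_3\,\text{Im}\,w,$$

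$$\dot w=-(\epsilon_1+3ix^2)\,w-\epsilon_2R_0+i\epsilon_3R_3 .\tag{11}$$

The coefficients are $\epsilon_1=gK_Nz_o$, $\epsilon_2=gDz_o$ and $\epsilon_3=\pi Dz_o$. Initially $R_0=-1$ and $R_3=w=0$.

Equation (6) gives $\text{Im}(Y_{\alpha+}Y^*_{\alpha-})=-K_0v_\alpha\sin\delta$. Equation (9) then reduces to $L_\alpha'=2gK_0v_\alpha\sin\delta\ \text{Im}\,w$. Integrating, we find

$$\Delta_\alpha^{\rm in}=\mathcal A\,v_\alpha\sin\delta,\qquad \mathcal A=\mathcal I\,(gK_0z_o)^2\left(q-\frac1q\right),\qquad \mathcal I=-\frac1{\epsilon_2}\int_0^\infty\text{Im}\,w\,dx .\tag{12}$$

The three asymmetries sum to zero. They all vanish at $q=1$, that is, when the two smaller VEVs are equal. The effect is therefore absent from the corresponding limits of the vacua used in Refs. [3,4].

For small $\epsilon_i$, the integral takes the familiar value $\mathcal I_0=\Gamma(1/3)^2/(6\sqrt3)=0.6906$. Appendix A keeps damping and thermal masses to all orders. It shows that throughout our range of $g$,

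$$\mathcal A\ge1.93\times10^{-4}.\tag{13}$$

At leading order, momentum averaging can only lower the result. The unaveraged asymmetry is proportional to $\langle\gamma(k)^2k^{2/3}\rangle$. By the Cauchy–Schwarz and Jensen inequalities, this is at least $\langle\gamma\rangle^2\langle1/k\rangle^{-2/3}$.

The pair is far from resonance. Each width is $5\times10^{-8}$ GeV, against a splitting of 3 GeV. The non-resonance criterion of Ref. [3] holds by eight orders of magnitude.

Decays of the pair contribute almost nothing. Its members have opposite $CP$ parities, so the two self-energy terms [13] combine as $(M_iM_k-M_i^2)/(M_k^2-M_i^2)=M_i/(M_i+M_k)$. The decay asymmetries are then of order $y_j^2/8\pi\simeq5\times10^{-12}$ or less. Oscillations between any other two singlets give asymmetries below $10^{-9}$, whereas $|\Delta_p^{\rm in}|\gtrsim6\times10^{-7}$. We drop both contributions.

## 5. Baryon asymmetry in the $SU(5)\times\mathcal T_{13}$ model

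After production, let $Q_\pm=(\bar\varrho-\varrho)_{\pm\pm}$ be the helicity charges of $N_\pm$. The diagonal parts of Eqs. (8) and (9) are

$$\Delta_\alpha'=g\sum_\pm K_{\alpha\pm}Q_\pm-\tfrac n2(g+d)K_\alpha\Delta_\alpha,\qquad Q_\pm'=\tfrac n2\,g\sum_\alpha K_{\alpha\pm}\Delta_\alpha-(g+d)K_NQ_\pm .\tag{14}$$

If scatterings are ignored, the protected flavor decouples and

$$\eta_B\simeq0.96\times10^{-2}\,\mathcal A\,v_p\sin\delta\ e^{-3\pi K_p/8}.\tag{15}$$

For $\gamma=0.009$ this gives $4\times10^{-9}$ at the point (1). The estimate is not sufficient, however. The other flavors start with much larger charges, and scatterings can carry these into flavor $p$ with the wrong sign. We now bound that transfer.

Call the two unprotected flavors together with $Q_\pm$ the *bath*. Put unit charge in a bath flavor $\beta$ and evolve the bath with $\Delta_p$ set to zero. Let $F_\beta=g\sum_\pm K_{p\pm}Q_\pm\ge0$ be the resulting flux into $p$.

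The fraction of the protected charge that has not interacted is

$$S(z)=\exp\left[-K_p\int_0^z\tfrac n2(g+d)\right]\ \ge\ \exp\left[-\tfrac{3\pi}{8}(1+\bar g)K_p\right].\tag{16}$$

Here we used $\int_0^\infty n\,dz=3\pi/4$.

All off-diagonal coefficients in Eq. (14) are non-negative. As long as $\Delta_p\ge0$, its feedback can therefore only raise the bath charges, and

$$\frac{\Delta_p(Z)}{S(Z)}\ge\Delta_p^{\rm in}+\sum_\beta\Delta_\beta^{\rm in}\int_0^Z\frac{F_\beta}{S}\,dz .\tag{17}$$

If the right side is positive for every $Z$, then $\Delta_p$ never reaches zero and the inequality holds throughout. Below, charges are given in units of $\mathcal A|\sin\delta|$.

### 5.1 Case 1: $b_1\gg b_2=3b_3$

For $\delta=-78^\circ$, the initial charges are $(0.1755,\ 0.00317,\ -0.1787)$. Appendix B proves that for every $Z$,

$$\int_0^ZF_\tau\le0.048,\qquad \int_0^ZF_\tau\left(\frac1S-1\right)\le0.0043,\qquad \int_0^Z(F_e-F_\tau)\ge-2.2\times10^{-4}.\tag{18}$$

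The last inequality is the essential one. It says that the faster electron flavor compensates almost all of the leak from the tau flavor.

The right side of Eq. (17) is therefore at least

$$0.00317-0.1755\,(2.2\times10^{-4})-0.0032\,(0.048)-0.1787\,(0.0043)=0.00221 .$$

Since $S\ge0.349$, the final muon charge is at least $7.7\times10^{-4}$.

### 5.2 Case 2: $b_3\gg b_2=3b_1$

For $\delta=+78^\circ$, the initial charges are $(0.01268,\ -0.05035,\ 0.03767)$. We discard the positive tau contribution. Appendix B gives

$$\int_0^\infty F_\mu/S\le0.137 .\tag{19}$$

Since $S\ge0.1185$, the final electron charge is at least $0.1185\,(0.01268-0.05035\times0.137)=6.85\times10^{-4}$.

In both cases the wrong-sign charge remaining in the bath is suppressed by $e^{-3\pi K_\tau/8}<10^{-9}$.

### 5.3 The light singlets and the final asymmetry

The states $N_1$ and $N_4$ give three corrections, which we estimate conservatively. Before sphaleron freeze-out each scatters at most $t_i=\bar gK_iM_i/T_{sph}$ times, with $t_1=0.557$ and $t_4=0.323$.

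Their flavor fractions $P_{i\alpha}$ follow from section 2.2. For $N_1$ they are $(0.406,0.285,0.309)$ in Case 1 and $(0.354,0.298,0.348)$ in Case 2. For $N_4$ they are $(0.669,0.130,0.201)$.

First, the light states absorb protected charge. At least a fraction $\exp(-\tfrac12\sum_it_iP_{ip})$ survives, which is $0.904$ in Case 1 and $0.813$ in Case 2.

Second, they can store wrong-sign charge before the pair erases it. That charge lasts for an interval $\int e^{-K_\tau\Omega}dz<1$, and at most a fraction $t_i$ of what is stored returns. The returned part is thus below

$$\frac{T_{sph}}{2M}\sum_it_i^2\max_\alpha P_{i\alpha}\le6.5\times10^{-4}$$

times the initial wrong-sign charge. After these two corrections, the final charges are at least $5.7\times10^{-4}$ and $5.2\times10^{-4}$.

Third, their late decays release entropy. Each dilutes the asymmetry by approximately [14]

$$\left[1+2.95\left(\frac{2\pi^2g_*}{45}\right)^{1/3}\frac{(Y_iM_i)^{4/3}}{(M_{Pl}\Gamma_i)^{2/3}}\right]^{3/4}.$$

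We take the full relativistic yield $Y_i=5\times10^{-3}$ and $g_*=20$. For $\Gamma_i$ we take six times the invisible width $G_F^2M_i^5\theta_i^2/96\pi^3$, with $\theta_i^2=K_im_*/M_i$ (cf. [15]). Each factor is $1.20$, and we round their product up to $1.5$. Both lifetimes are below a millisecond, well inside the nucleosynthesis limit of about $0.02$ s [16].

Combining these results with Eq. (13), we obtain

$$\boxed{\ \eta_B\gtrsim6.8\times10^{-10}\ \ \text{(Case 1)},\qquad \eta_B\gtrsim6.2\times10^{-10}\ \ \text{(Case 2)}\ }\tag{20}$$

at $M=20$ TeV, with the rates taken at their least favorable values.

Both numbers exceed the observed one. The asymmetry is continuous in $q$ and vanishes at $q=1$, so the observed value is attained on the way. Equation (15), with the same corrections, suggests that $M\simeq7$ TeV suffices in Case 1, but we have established only Eq. (20).

No fine adjustment is involved. In Case 1, Eq. (15) scales as

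$$\eta_B\propto b_1^2\,(b_2b_3)^{-2/3}\,(q-1/q)\,e^{-3\pi K_p/8},$$

and Case 2 follows from $b_1\leftrightarrow b_3$. At $q=3$, every $|\partial\ln\eta_B/\partial\ln b_i|$ is at most 2. The mass $m$ enters only through the corrections just described. Radiative shifts of the splitting, of order $y_j^2M/16\pi^2$ times a logarithm, are negligible.

## 6. Sign of the $CP$ phase and the baryon asymmetry

Reversing $\delta$ reverses every $\Delta_\alpha^{\rm in}$ and leaves Eq. (14) unchanged. The sign of $\eta_B$ is therefore tied to that of $\delta$.

The PMNS matrix is $U^T\text{diag}(1,1,e^{i\delta})\,\mathcal U_{TBM}$. With Eq. (5), its Jarlskog invariant is $\mathcal J=\pm0.028$ for $\delta=\pm78^\circ$. For the vacua of section 5,

$$\text{sign}\,\eta_B=\begin{cases}-\,\text{sign}\,\mathcal J&\text{if }b_1\text{ dominates},\\ +\,\text{sign}\,\mathcal J&\text{if }b_3\text{ dominates}.\end{cases}\tag{21}$$

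A matter excess requires $\delta_{CP}=1.32\pi$ in Case 1, the value favored in Ref. [3]. In Case 2 it requires $\delta_{CP}=0.68\pi$. Leptogenesis alone thus does not fix the sign of the Dirac phase in this model. A measurement of that sign would select between the two vacua.

## 7. Concluding remarks

The asymmetric texture can generate the baryon asymmetry at 20 TeV without a resonance. One dominant VEV makes two singlets nearly degenerate through the sum rule $M_3-M_2=M_1$, and nearly decouples one lepton flavor from them. The two remaining singlets complete the light neutrino mass matrix, but are too light to erase that flavor in time.

The result has three limitations.

- It requires a negligible initial singlet abundance, heavy familons, and a reheating temperature well above $2\times10^7$ GeV. About $10^9$ GeV is enough.
- We take the vacuum alignment of Ref. [2] as given, and we accept a small overall scale for the $b_i$, as in Ref. [4]. The model's mass sum of 114 meV is unchanged, including its tension with recent $\Lambda$CDM fits [17].
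- Equations (13), (18) and (19) are proved for the stated kinetic equations, while section 5.3 consists of estimates. Spectator processes and momentum dependence can change the normalization by a factor of order one. Since $\eta_B\propto M^{4/3}$ at fixed $M_1$, this would shift the mass scale by a similar factor.

## Appendix A. The production integral

Factor $e^{-\epsilon_1x}$ out of each variable in Eq. (11), and denote the results by tildes. Let $P(x)=\int_0^x\tilde w$. Then $\tilde R_0=-1-\epsilon_2\text{Re}P$ and $\tilde R_3=-\epsilon_3\text{Im}P$, so

$$\tilde w(x)=\int_0^xe^{-i(x^3-t^3)}f(t)\,dt,\qquad f=\epsilon_2+\epsilon_2^2\,\text{Re}P-i\epsilon_3^2\,\text{Im}P .$$

Integration by parts gives $|\int_t^xe^{-is^3}ds|\le2/(3t^2)$. For $t<1.1$, splitting the range at $1.1$ gives the bound $1.651-t$. These bounds integrate over $t$ to less than $1.82$, so $\sup|P|\le1.82\sup|f|$. Since $\epsilon_2<\epsilon_3$,

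$$|P|\le C\epsilon_2,\qquad C=\frac{1.82}{1-1.82\,\epsilon_3^2}.$$

Next, $\int_0^\infty w\,dx=\int_0^\infty k(t)f(t)\,dt$, where

$$k(t)=\int_0^\infty e^{-iu}\,\frac{e^{-\epsilon_1X}}{3X^2}\,du,\qquad X=(u+t^3)^{1/3}.$$

For $\epsilon_1=0$, doing the $t$ integral first gives

$$\int_0^\infty k\,dt=\tfrac19\Gamma(1/3)^2e^{-i\pi/3}=0.399-0.6906\,i .$$

Both $e^{-\epsilon_1X}/X^2$ and $(1-e^{-\epsilon_1X})/X^2$ are decreasing and convex in $u$. Their cosine transforms are therefore non-negative, which gives $\text{Re}\,k\ge0$ and $\int\text{Re}\,k\le0.399$.

Damping reduces $-\int\text{Im}\,k$ by $\int_0^\infty\Phi(u)\sin u\,du$, where

$$\Phi(u)=\int_0^\infty\frac{1-e^{-\epsilon_1X}}{3X^2}\,dt\le\frac{\epsilon_1}3\left(2+\ln\frac1{\epsilon_1u^{1/3}}\right)\qquad(u\le\pi).$$

The inequality uses $X\ge\max(t,u^{1/3})$ and $1-e^{-\epsilon_1X}\le\min(1,\epsilon_1X)$. Because $\Phi$ decreases, its sine integral is at most the part from $[0,\pi]$. Using $\int_0^\pi\sin u\ln u\,du>0$ and $\int|k|\le1.82$, we arrive at

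$$\mathcal I\ge0.6906-\tfrac23\epsilon_1\left(2+\ln\frac1{\epsilon_1}\right)-0.399\,C\epsilon_3^2-1.82\,C\epsilon_2^2 .$$

For $g=0.201$ we have $(\epsilon_1,\epsilon_2,\epsilon_3)=(0.0188,\,0.0151,\,0.235)$ and $C=2.024$. Hence $\mathcal I\ge0.57$. The resulting bound on $g^2\mathcal I$ increases with $g$ over our range, which proves Eq. (13).

## Appendix B. Transfer into the protected flavor

**A bound on the flux.** In both cases $\tau$ is the slower bath flavor. Let $K_f$ be the decay parameter of the faster one. Let $\Sigma$ be the total bath charge, and let $Q=Q_++Q_-$.

Every bath component loses charge at a rate of at least $K_\tau\omega$, so $\Sigma\le e^{-K_\tau\Omega}$. For $\hat Q=Qe^{K_\tau\Omega}$, Eq. (14) then gives

$$\hat Q'\le\tfrac12gK_f(1-\hat Q)-gK_N\hat Q .$$

Hence $\hat Q\le K_f/(K_f+2K_N)<0.473$. The larger of $K_{p\pm}$ is $0.378$ in Case 1 and $0.838$ in Case 2. It follows that

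$$F_\beta\le0.054\,e^{-K_\tau\Omega}\ \ \text{(Case 1)},\qquad F_\beta\le0.120\,e^{-K_\tau\Omega}\ \ \text{(Case 2)} .$$

At late times we use $\int_2^\infty dK_NQ\,dz\le\Sigma(2)$ and $d\ge1.10$ for $z\ge2$. This range contributes less than $3\times10^{-5}$ to $\int F_\beta/S$ in Case 1, and less than $6\times10^{-4}$ in Case 2.

**The integrals.** The function $\Omega/z^3$ decreases, and $\omega$ increases on $[0,2]$. Also $\Omega(1)=0.0594$, $\omega(1)=0.150$ and $\omega(2)<0.28$. Therefore

$$0.059z^3\le\Omega\le0.06z\quad\text{on }[0,1],$$

$$0.059+0.15(z-1)\le\Omega\le0.06+0.28(z-1)\quad\text{on }[1,2].$$

Since $n\le1$, we have $1/S\le e^\xi$ with $\xi=K_p(\Omega+\bar gz/2)$. Consequently $1/S-1\le\xi e^\xi$. Using $e^{-s}\le1-s+s^2/2$ on $[0,1]$, elementary integration gives the following upper bounds.

| Integrand | on $[0,1]$ | on $[1,2]$ |
|---|---|---|
| Case 1: $e^{-22.7\Omega}$ | 0.794 | 0.078 |
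| Case 1: $e^{-22.7\Omega}\,\xi e^\xi$ | 0.056 | 0.023 |
| Case 2: $e^{-17.62\Omega}\,e^\xi$ | 0.913 | 0.214 |

Multiplying by the flux prefactors and adding the late-time terms proves Eq. (19) and the first two inequalities of Eq. (18).

**Comparison of $e$ and $\tau$ in Case 1.** For a rate $r(z)\ge0$, define

$$\langle h\rangle_r(z)=\int_z^\infty r(s)\,e^{-\int_z^sr}\,h(s)\,ds .$$

Suppose $h$ is non-negative and non-increasing. Then so is $\langle h\rangle_r$, and it grows when $r$ is increased. Both facts are immediate for a step function, and $h$ is a positive superposition of steps.

Let $\varphi_\beta(z)$ and $\chi_\pm(z)$ be the fractions of a unit charge, placed at time $z$ in flavor $\beta$ or in $N_\pm$, that first reach $\mu$ before $Z$. In particular $\varphi_\beta(0)=\int_0^ZF_\beta$. Put $\vartheta=g/(g+d)$ and $r_\beta=n(g+d)K_\beta/2$. Conditioning on the first interaction gives

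$$\varphi_\beta=\sum_\pm\frac{K_{\beta\pm}}{K_\beta}\langle\vartheta\chi_\pm\rangle_{r_\beta},\qquad \chi_\pm=\frac1{K_N}\Big\langle\vartheta\left(K_{e\pm}\varphi_e+K_{\tau\pm}\varphi_\tau+K_{\mu\pm}\mathbf 1_{z<Z}\right)\Big\rangle_{(g+d)K_N}.$$

Since $\vartheta$ decreases, iteration from zero shows that all four functions are non-increasing. Because $r_e\ge r_\tau$,

$$\varphi_e-\varphi_\tau\ge\left(\frac{K_{e+}}{K_e}-\frac{K_{\tau+}}{K_\tau}\right)\big\langle\vartheta(\chi_+-\chi_-)\big\rangle_{r_\tau}.$$

By Eq. (7), the prefactor is $0.101$. The differences $K_{\alpha+}-K_{\alpha-}$ are positive for $e$ and $\mu$, and equal $-4.01$ for $\tau$. Since $\varphi_\tau\le0.048$, we have $\chi_+-\chi_-\ge-4.01\times0.048/90$. Thus $\varphi_e(0)-\varphi_\tau(0)\ge-2.2\times10^{-4}$, which is the last inequality of Eq. (18).
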